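# Deformation of a solenoidal field into a neutral magnetic mode

Claude

*Autonomous unpublished manuscript*

The problem of determining which solenoidal fields are magnetic modes of steady incompressible flows is considered. We prove that every smooth mean-free space-periodic solenoidal field with non-degenerate nulls is carried, by a smooth volume-preserving diffeomorphism, into an exact mode of a smooth steady incompressible flow. The magnetic diffusivity and the real growth rate can be prescribed arbitrarily, and the diffeomorphism can be taken arbitrarily close to the identity in $C^{1,\alpha}$ for any $\alpha<1/2$. Thus dynamo action does not restrict the topology of generic magnetic fields. The exponent is optimal: the modes are dense in the Sobolev space $H^s$ if and only if $s<1/2$.

## 1. Introduction

Magnetic fields of planets and stars persist because motions of a conducting fluid compensate for Ohmic losses. Cowling's theorem [1] shows that some field geometries cannot be maintained in this way. It is therefore natural to regard the field as given and the flow as unknown, and to ask which fields can occur.

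Zheligovsky [2] studied this inverse problem for neutral modes. He reduced the reconstruction of an incompressible flow to ordinary differential equations along magnetic field lines, and concluded that not every solenoidal field is a neutral mode. He also identified closed lines, chaotic lines and magnetic nulls as obstacles to a global reconstruction. Whether a field with such features admits a smooth generating flow was left undecided.

We show that a small frozen-in displacement of the field removes all these obstacles, provided the nulls are non-degenerate. After the displacement the field is an exact mode of a smooth steady flow, and all its lines have the same topology as before. We also find the Sobolev norms in which the modes approximate an arbitrary field.

Recent rigorous work on dynamos, such as the construction of a smooth steady fast dynamo in [3], concerns growth rates rather than prescribed fields. Del Nin, Faraco, Lindberg and Mengual [4] approximate any smooth evolution of the field and flow, in time-integrated norms, by weak solutions of the induction equation. Their flows are unsteady and of class $L^1_tW^{1,p}$, $p<\infty$, and the topology of the field is not prescribed. The closest analogue of our result is due to Enciso, Peñafiel-Tomás and Peralta-Salas [5]. They conjugate any smooth solenoidal field to a Hölder continuous steady Euler flow by a volume-preserving homeomorphism. For the Euler equation a smooth conjugacy is in general impossible (see the discussion in [5]). For the induction equation we obtain a smooth one.

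Our method combines several known ideas. A volume-preserving displacement changes only the diffusive term of the induction equation, and thereby produces an α-effect. This is the basis of Soward's treatment [6] of the Braginsky dynamo; see [7] for its geometric form. Oscillating diffeomorphisms are used to cancel errors in the convex integration schemes of [5, 8, 9]. Iteration with smoothing goes back to Nash [10]. The new steps are an exact, compactly supported realisation of any prescribed electromotive force integrated along the lines of a flux tube (Section 3), and the removal of the resonances at nulls (Section 4).

## 2. Reconstruction of flows

Let $\Omega$ be the torus $\mathbb T^3$ or an open subset of $\mathbb R^3$. All fields are real and infinitely smooth. Fix a diffusivity $\eta>0$ and a real growth rate $\lambda$. A non-zero field $\mathbf b$ is a *mode* of the flow $\mathbf u$ if

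$$\lambda\mathbf b=\eta\nabla^2\mathbf b+\nabla\times(\mathbf u\times\mathbf b),\qquad \nabla\cdot\mathbf b=\nabla\cdot\mathbf u=0. \tag{1}$$

The mode is neutral if $\lambda=0$.

A *configuration* $(\mathbf b,\mathbf A,\mathbf u,a)$ consists of solenoidal fields $\mathbf b$ and $\mathbf u$, a vector potential $\mathbf A$ of $\mathbf b$, and a scalar function $a$. The potential is omitted when $\lambda=0$. The *residual* of the configuration is

$$\mathbf R=\lambda\mathbf A+\eta\nabla\times\mathbf b+\nabla a-\mathbf u\times\mathbf b. \tag{2}$$

Equation (1) states that $\nabla\times\mathbf R=0$, so it suffices to make the residual vanish.

Where $\mathbf b\ne0$, the equation $\mathbf R=0$ for a solenoidal $\mathbf u$ splits, as in [2], into

$$(\mathbf b\cdot\nabla)a=-\mathbf b\cdot(\lambda\mathbf A+\eta\nabla\times\mathbf b), \tag{3}$$

$$\mathbf u=\mathbf u_\perp+\sigma\mathbf b,\qquad \mathbf u_\perp=\frac{\mathbf b\times(\lambda\mathbf A+\eta\nabla\times\mathbf b+\nabla a)}{|\mathbf b|^2},\qquad(\mathbf b\cdot\nabla)\sigma=-\nabla\cdot\mathbf u_\perp. \tag{4}$$

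Near any point where $\mathbf b\neq0$, one can integrate first (3) and then (4) along field lines. Hence there is no local constraint on $\mathbf b$ away from nulls.

This amends the interpretation of the consistency equation (13) of [2]. That equation is the component along $\mathbf b$ of the condition $\nabla\times\mathbf V=0$, where $\mathbf V$ is the candidate for $\nabla a$. If the other two components vanish, then $\nabla\times\mathbf V=h\mathbf b$, and taking the divergence gives $(\mathbf b\cdot\nabla)h=0$. The equation therefore restricts the initial data on a transversal surface, and not the field.

Genuine obstructions arise on recurrent lines. For example, the right-hand side of (3) must have zero mean on every closed line [2].

Obstructions also arise at nulls. We call a null *non-degenerate* if the Jacobian matrix $D\mathbf b$ is invertible there. The field

$$\mathbf b=\left(x_1,\;x_2-x_2x_3^2/2,\;-2x_3+x_3^3/6\right)$$

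has such a null at the origin, and $\mathbf b\cdot\nabla\times\mathbf b=x_1x_2x_3$. For $\lambda=0$, the linear terms of (3) give $\nabla a(0)=0$. The cubic terms then require $x_1x_2x_3$ to lie in the range of $x_1\partial_1+x_2\partial_2-2x_3\partial_3$, which is false. So this field is not a neutral mode in any neighbourhood of the origin.

We now allow the field to be displaced. For a volume-preserving diffeomorphism $\Phi$, let

$$\Phi_*\mathbf B=(D\Phi\,\mathbf B)\circ\Phi^{-1}$$

be the frozen-in image of $\mathbf B$. Our main result is the following.

**Theorem.** *Let $(\mathbf B,\mathbf A_0,\mathbf u_0,a_0)$ be a configuration whose residual has compact support $K\subset\Omega$. Suppose that all nulls of $\mathbf B$ in $K$ are non-degenerate. Let $U$ be an open neighbourhood of $K$ in $\Omega$, and let $0<\alpha<1/2$ and $\varepsilon>0$. Then there exist a smooth volume-preserving diffeomorphism $\Phi$ of $\Omega$ and a smooth solenoidal flow $\mathbf u$ such that:*

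1. *$\mathbf b=\Phi_*\mathbf B$ and $\mathbf u$ satisfy (1);*
2. *$\Phi=\mathrm{id}$ and $\mathbf u=\mathbf u_0$ outside a compact subset of $U$;*
3. *$\|\Phi-\mathrm{id}\|_{C^{1,\alpha}}+\|\mathbf b-\mathbf B\|_{C^\alpha}<\varepsilon$.*

On $\mathbb T^3$ the condition of compact support is void. The theorem thus applies, with $\mathbf u_0=0$ and $a_0=0$, to every mean-free solenoidal field with non-degenerate nulls.

It also applies to a bounded conductor surrounded by an insulator. Let $\mathbf B$ be the field of a steady current compactly supported in the conductor, with only non-degenerate nulls on the support of the current. For $\lambda=0$, $\mathbf u_0=0$ and $a_0=0$, the residual is $\eta\nabla\times\mathbf B$. Hence $\mathbf B$ can be deformed into a neutral mode of a flow vanishing near the boundary.

We first record how a displacement changes the residual. Regard $\mathbf A$, $\nabla a$, $\mathbf u\times\mathbf b$ and $\mathbf R$ as 1-forms. Let $\Phi$ transport $\mathbf b$ and $\mathbf u$ as vector fields, $\mathbf A$ as a 1-form and $a$ as a function.

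The identities $\mathbf u\times\mathbf b=\mathrm{vol}(\mathbf u,\mathbf b,\cdot)$ and $d\mathbf A=\mathrm{vol}(\mathbf b,\cdot,\cdot)$ involve only the volume form. So we obtain a configuration again, and only the diffusive term in (2) depends on the Euclidean metric $g$. Let $J[G]$ be the 1-form corresponding to the curl of the fixed vector field $\mathbf b$, both operations being performed in a metric $G$. The new residual $\mathbf R'$ satisfies

$$\Phi^*\mathbf R'=\mathbf R+\eta\,\bigl(J[\Phi^*g]-J[g]\bigr). \tag{5}$$

Near a point where $\mathbf b\ne0$ there are *flux coordinates* $(t,y_1,y_2)$, in which

$$\mathbf b=\partial_t,\qquad \mathrm{vol}=dt\wedge dy_1\wedge dy_2.$$

To obtain them, choose $y$ on a transversal disc so that the magnetic flux element is $dy_1\wedge dy_2$, and let $t$ be the parameter along the lines. The index $0$ will refer to $t$. A *box* is a set $Q=\{|t|<4\delta,\ |y|<\delta\}$ whose closure lies in such a chart.

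In these coordinates $\det g=1$. For any metric with $\det G=1$ we have $J_i[G]=\sum_kG_{ik}\,j^k[G]$, where

$$j[G]=\bigl(\partial_1G_{20}-\partial_2G_{10},\;\;\partial_2G_{00}-\partial_tG_{20},\;\;\partial_tG_{10}-\partial_1G_{00}\bigr). \tag{6}$$

**Lemma 1.** *Let $R$ be a 1-form compactly supported in a box $Q$, with $\int R_i\,dt=0$ for all $y$ and $i=0,1,2$. Then there exist a function $a$ and a solenoidal field $\mathbf v$, both compactly supported in $Q$, such that $R+da-\mathbf v\times\mathbf b=0$.*

*Proof.* We have $\mathbf v\times\mathbf b=v^2dy_1-v^1dy_2$. Set

$$a=-\int_{-4\delta}^tR_0\,dt',\qquad v^2=R_1+\partial_1a,\qquad v^1=-R_2-\partial_2a,\qquad v^0=\int_{-4\delta}^t(\partial_1R_2-\partial_2R_1)\,dt'.$$

The required equation holds, and $\partial_tv^0+\partial_1v^1+\partial_2v^2=0$. The supports are compact because the integrals of $R_i$ vanish. ∎

## 3. Deformation in a flux tube

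By (5) and Lemma 1, the residual in a box can be removed if we can prescribe

$$E(\Phi)(y)=\int\bigl(J[\Phi^*g]-J[g]\bigr)\,dt.$$

The integral is taken componentwise, and $\Phi$ is a volume-preserving diffeomorphism equal to the identity outside a compact subset of $Q$. Since $J$ is a local operator, the contributions to $E$ of maps with disjoint supports add up.

We first prescribe $E$ approximately, by helical waves in thin layers, and then sum infinitely many such corrections. Norms in this section are taken in flux coordinates, and $\|\cdot\|_k$ is the $C^k$ norm.

Let $S_\theta$, $\theta\ge1$, denote convolution in $y$ with $\theta^2\varphi(\theta y)$. Here $\varphi\geq0$ is a fixed smooth function of unit integral supported in the unit disc. Then

$$\|S_\theta e\|_k\le C_k\theta^k\|e\|_0,\qquad\|(1-S_\theta)e\|_k\le2\|e\|_k,\qquad\|(1-S_\theta)e\|_k\le C_k\theta^{-1}\|e\|_{k+1}. \tag{7}$$

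Introduce the three phases

$$t_0=t,\qquad t_1=t+y_1-2\delta,\qquad t_2=t+y_2+3\delta.$$

Each pair $(t_l,y)$ is a system of flux coordinates, and the forms $dt_0,dt_1,dt_2$ are a basis. The three regions $\{0<t_l<\delta,\ |y|<\delta\}$ lie in $Q$ and are disjoint. Fix an integer $m\ge4/(1-2\alpha)$.

**Lemma 2.** *Let $\theta\ge1$, and let $I\subset(0,\delta)$ be an open interval of length $1/\theta$. Let $e$ be a 1-form with smooth coefficients depending on $y$ only, and let $\kappa=\|e\|_0\le\theta$. Suppose that the closed $2/\theta$-neighbourhood $Y$ of its support lies in $\{|y|<\delta\}$.*

*Then there is a smooth solenoidal field $\xi$, compactly supported in $\bigcup_l\{t_l\in I,\ y\in Y\}$, whose time-one map $\Phi$ satisfies, for all $k$ and $N$,*

$$\|\xi\|_k+\|\Phi-\mathrm{id}\|_k\le C_k\kappa^{1/2}\theta^{mk},\qquad\|\Phi-\mathrm{id}\|_{C^{1,\alpha}}\le C/\theta, \tag{8}$$

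$$\|S_\theta e-E(\Phi)\|_k\le C_{k,N}\,\theta^k\bigl(\kappa\theta^{-1}+\theta^{-N}\bigr). \tag{9}$$

*The constants do not depend on $e$, $\theta$ or $I$.*

*Proof.* We may assume $\kappa>0$. Write $S_\theta e=\sum_lf_l(y)\,dt_l$. By additivity, it suffices to produce each term by a field supported in its own layer. We work in the coordinates $(t_l,y)$ and omit the index $l$. By (7), $\|f\|_k\le C_k\kappa\theta^k$.

Put

$$\mu=\theta^m,\qquad r=\theta/\mu,\qquad\nu=(\kappa\theta/\mu)^{1/2}\le\theta^{1-m/2}\le1.$$

In this proof a function is called $O(c)$ if, for all $i$ and $\beta$, its derivative $\partial_t^i\partial_y^\beta$ is bounded by $C_{i\beta}\,c\,\mu^i\theta^{|\beta|}$. It is called *slow of size $c$* if the stronger bounds $C_{i\beta}\,c\,\theta^{i+|\beta|}$ hold.

*The wave.* Choose $\psi(t)$, slow of size 1 and compactly supported in $I$, with $\theta\int\psi^2dt=1$. Choose $\chi(y)$, slow of size 1, supported in $Y$ and equal to 1 on the support of $f$. Let $\gamma=g_{11}g_{22}-g_{12}^2>0$. The amplitudes

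$$p=\nu\chi\psi,\qquad q=-\frac{\nu f\psi}{\kappa\gamma}$$

are slow of size $\nu$, and

$$-\mu\gamma pq=\theta\psi^2f. \tag{10}$$

Define

$$\xi^0=\mu^{-2}(\partial_1p\,\cos\mu t+\partial_2q\,\sin\mu t),\qquad\xi^1=-\mu^{-2}\partial_t(p\cos\mu t),\qquad\xi^2=-\mu^{-2}\partial_t(q\sin\mu t).$$

This field is solenoidal, and $\xi=O(\nu/\mu)$. Let $w^1=p\cos\mu t$ and $w^2=q\sin\mu t$. Then $D\xi=W+O(\nu r)$, where the only non-zero entries of the matrix $W$ are $W^1_0=w^1$ and $W^2_0=w^2$.

In the rescaled variables $(\mu t,\theta y)$, the components of $\xi$ are $\mu\xi^0$, $\theta\xi^1$ and $\theta\xi^2$. They are bounded, together with each of their derivatives, by a constant times $\nu r\le1$. By Gronwall's inequality, the same bounds hold in these variables for $\Phi_\tau-\mathrm{id}$, where $\Phi_\tau$, $0\le\tau\le1$, is the flow of $\xi$. The remainder

$$\zeta=\Phi-\mathrm{id}-\xi=\int_0^1(\xi\circ\Phi_\tau-\xi)\,d\tau$$

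therefore obeys such bounds with $\nu^2r^2$ in place of $\nu r$. Returning to the variables $(t,y)$, we find

$$\zeta=O(\nu^2r/\mu),\qquad D\zeta=O(\nu^2r).$$

In particular, $\|\Phi-\mathrm{id}\|_k\le C_k\nu\mu^{k-1}$. By interpolation,

$$\|\Phi-\mathrm{id}\|_{C^{1,\alpha}}\le C\nu\mu^\alpha\le C\theta^{1-m(1/2-\alpha)}\le C/\theta.$$

This proves (8).

*The transformed metric.* Taylor's formula gives $g\circ\Phi=g+(\xi\cdot\nabla)g+O(\nu^2r)$. Hence

$$G=\Phi^*g=D\Phi^T(g\circ\Phi)\,D\Phi=g+G'+G'',$$

where $G'=(\xi\cdot\nabla)g+D\xi^Tg+g\,D\xi$ is linear in $\xi$. With $w_i=g_{i1}w^1+g_{i2}w^2$,

$$G'_{ik}=w_i\delta_{k0}+w_k\delta_{i0}+O(\nu r),\qquad G''_{ik}=g(w,w)\,\delta_{i0}\delta_{k0}+O(\nu^2r).$$

In (6) the derivative $\partial_t$ never acts on $G_{00}$. Since $\mu r=\theta$, it follows that

$$j[G']=(0,\,-\partial_tw_2,\,\partial_tw_1)+O(\nu\theta),\qquad j[G'']=O(\nu^2\theta).$$

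*The electromotive force.* The operator $j$ is linear, so

$$J[G]-J[g]=\Lambda+G'j[G']+G''j[g]+G''j[G']+G\,j[G''],\qquad\Lambda=G'j[g]+g\,j[G'].$$

The last three terms are $O(\nu^2\theta)$. For $G''j[G']$ this holds because the leading part of $G''$ multiplies only the component $j^0[G']=O(\nu\theta)$. The remaining quadratic term is

$$\begin{aligned}G'j[G']&=(w_2\partial_tw_1-w_1\partial_tw_2)\,dt+O(\nu^2\theta)\\&=\gamma\,(w^2\partial_tw^1-w^1\partial_tw^2)\,dt+O(\nu^2\theta)\\&=-\mu\gamma pq\,dt+O(\nu^2\theta).\end{aligned}$$

Integrate over $I$. By (10), the leading term contributes exactly $f\,dt$. The remainders contribute at most $C_k\nu^2\theta^k\le C_k\kappa\theta^{k-1}$ in the $C^k$ norm.

Finally, $\Lambda=\Lambda_1\cos\mu t+\Lambda_2\sin\mu t$, where $\Lambda_1$ and $\Lambda_2$ are slow of size $\mu$ and compactly supported in $t$. Each integration by parts in $t$ gains a factor $r\le1/\theta$. After $N+m$ of them we obtain $\|\int\Lambda\,dt\|_k\le C_{k,N}\theta^{k-N}$. This proves (9). ∎

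**Lemma 3.** *Let $F$ be a 1-form whose coefficients are smooth functions of $y$, compactly supported in $\{|y|<\delta\}$. Then $E(\Phi)=F$ for the time-one map $\Phi$ of some smooth solenoidal field compactly supported in $Q$. The norm $\|\Phi-\mathrm{id}\|_{C^{1,\alpha}}$ can be made arbitrarily small.*

*Proof.* Let $\theta_n=4^n\theta_0$ and $S_n=S_{\theta_n}$. Take $\theta_0\ge\max(1,\|F\|_0)$ so large that $\sum2/\theta_n$ is smaller than $\delta$, and smaller than the distance from the support of $F$ to the circle $|y|=\delta$. Choose disjoint intervals $I_n\subset(0,\delta)$ of lengths $1/\theta_n$.

Starting from $e_0=F$, apply Lemma 2 to $e_n$, $\theta_n$ and $I_n$. This gives $\xi_n$ and $\Phi_n$. Put

$$e_{n+1}=e_n-E(\Phi_n)=(1-S_n)e_n+h_n,\qquad h_n=S_ne_n-E(\Phi_n).$$

The support grows by at most $2/\theta_n$ at this step, so it stays in a fixed compact subset of the disc. If $\kappa_n=\|e_n\|_0\le\theta_n$, then (7) and (9) give $\kappa_{n+1}\le2\theta_n+2C$. This does not exceed $\theta_{n+1}$ once $\theta_0\ge C$. Thus all steps are defined.

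We claim that $\kappa_n$ decays faster than any power of $\theta_n$. Let $T_{j,n}=\prod_{j<i<n}(1-S_i)$. Then

$$e_n=T_{-1,n}F+\sum_{j<n}T_{j,n}h_j.$$

Fix $N\geq2$. Suppose first that $T_{j,n}$ has at least $N$ factors. Apply the third inequality in (7) to the $N$ factors with the largest indices, and the second inequality to the others. This gives

$$\|T_{j,n}h\|_0\le C_N2^{n-j}\theta_n^{-N}\|h\|_N.$$

If there are fewer than $N$ factors, then $\|T_{j,n}h\|_0\le2^N\|h\|_0$ and $\theta_n\le4^N\theta_j$. In both cases (9) yields

$$\|T_{j,n}h_j\|_0\le C_N(\theta_j/\theta_n)^{N-1}\bigl(\kappa_j\theta_j^{-1}+\theta_j^{-N}\bigr).$$

In the same way, $\|T_{-1,n}F\|_0\le C\theta_n^{1-N}$. The numbers $z_n=\theta_n^{N-1}\kappa_n$ therefore satisfy

$$z_n\le C+C\sum_{j<n}\frac{1+z_j}{\theta_j},$$

with $C$ independent of $n$. Since $\sum1/\theta_j<\infty$, the discrete Gronwall inequality shows that $z_n$ is bounded. As $N$ is arbitrary, the claim follows.

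By (8), the series $\xi=\sum\xi_n$ and $\sum(\Phi_n-\mathrm{id})$ now converge in every $C^k$. The supports of the $\xi_n$ are disjoint and lie in a fixed compact subset of $Q$. Hence the time-one map of $\xi$ is $\Phi=\mathrm{id}+\sum(\Phi_n-\mathrm{id})$, and

$$E(\Phi)=\sum E(\Phi_n)=F-\lim e_n=F.$$

Finally, $\|\Phi-\mathrm{id}\|_{C^{1,\alpha}}\le C\sum1/\theta_n=4C/(3\theta_0)$, where $C$ is independent of $\theta_0$. ∎

## 4. Magnetic nulls

The example in Section 2 shows that the field must in general be deformed near its nulls as well. A function is called *flat* at a point if all its derivatives, including the zeroth, vanish there.

**Lemma 4.** *Let the field $\mathbf b$ of a configuration have a non-degenerate null, and let $V$ be a ball centred at it. The configuration can be changed in a compact subset of $V$ so that its residual vanishes near the null. The new field is $\Phi_*\mathbf b$, where $\Phi$ is a smooth volume-preserving diffeomorphism that fixes the null and is arbitrarily close to the identity in $C^{1,\alpha}$.*

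*Proof.* Place the null at the origin of Cartesian coordinates, and let $L=D\mathbf b(0)$. This matrix is invertible and traceless. It has two further properties:

- It is not antisymmetric, since antisymmetric $3\times3$ matrices are singular.
- It has no eigenvalues on the imaginary axis, since a pair $\pm i\omega$ would force the third eigenvalue to vanish.

*Step 1: an algebraic identity.* Let $\mathcal P_k$ be the space of solenoidal vector fields whose components are homogeneous polynomials of degree $k$. The operator

$$\mathcal L\xi=L\xi-(Lx\cdot\nabla)\xi$$

maps $\mathcal P_k$ into itself. We claim that

$$\mathcal P_k=\nabla^2\mathcal L\,\mathcal P_{k+2}+\mathcal L\,\mathcal P_k\qquad(k\ge0). \tag{11}$$

We use the Fischer scalar product $\langle P,P'\rangle=\sum_iP_i(\partial)P'_i|_{x=0}$, familiar from normal form theory. In it, $\partial_i$ is adjoint to multiplication by $x_i$. Thus $\nabla^2$ is adjoint to multiplication by $|x|^2$, and $\mathcal L^*=L^T-(L^Tx\cdot\nabla)$. The orthogonal complement of $\mathcal P_k$ among the homogeneous fields of degree $k$ consists of the polynomial multiples of $x$.

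Let $P\in\mathcal P_k$ be orthogonal to the right-hand side of (11). Then both $\mathcal L^*P$ and

$$\mathcal L^*(|x|^2P)=|x|^2\mathcal L^*P-2(x\cdot Lx)P$$

are multiples of $x$. Hence $(x\cdot Lx)\,P\times x=0$. The polynomial $x\cdot Lx$ is non-zero, so $P\times x=0$ and $P$ is a polynomial multiple of $x$. Then $P$ is orthogonal to itself, which proves (11).

*Step 2: solution to infinite order.* We seek formal series

$$\xi=\sum_{k\ge2}\xi_k,\qquad \mathbf w=\sum_{k\ge0}\mathbf w_k,\qquad \xi_k,\mathbf w_k\in\mathcal P_k.$$

Let $\Phi$ be the time-one map of $\xi$. Equation (1) for $\Phi_*\mathbf b$ and $\Phi_*\mathbf w$, pulled back by $\Phi$, reads

$$Z\equiv\lambda\mathbf b-\eta\,\Phi^*\nabla^2\Phi_*\mathbf b+(\mathbf w\cdot\nabla)\mathbf b-(\mathbf b\cdot\nabla)\mathbf w=0.$$

The series $Z$ is solenoidal.

Adding $\xi_{k+2}$ to $\xi$ changes $\Phi$ by $\xi_{k+2}+O(|x|^{k+3})$, and changes $\Phi_*\mathbf b$ by $-\mathcal L\xi_{k+2}+O(|x|^{k+3})$. Consequently, adding $\xi_{k+2}$ to $\xi$ and $\mathbf w_k$ to $\mathbf w$ changes $Z$ by

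$$\eta\nabla^2\mathcal L\xi_{k+2}+\mathcal L\mathbf w_k+O(|x|^{k+1}).$$

By (11), the terms of $Z$ can be cancelled one degree after another.

We have $\xi_k=\nabla\times(\xi_k\times x)/(k+2)$, and likewise for $\mathbf w_k$. Borel's lemma, applied to these potentials, gives smooth solenoidal fields $\xi$ and $\mathbf w$ with the required Taylor series.

The potential of $\xi$ is $O(|x|^3)$. Cut it off at a small radius $\rho$, which does not affect the Taylor series. The $C^1$ and $C^2$ norms of $\xi$, and hence of $\Phi-\mathrm{id}$, are then $O(\rho)$ and $O(1)$, respectively. Therefore $\|\Phi-\mathrm{id}\|_{C^{1,\alpha}}=O(\rho^{1-\alpha})$.

Fix $\rho$. Let $\mathbf b'$ and $\mathbf A'$ be the transported field and potential, and let $\mathbf u'=\Phi_*\mathbf w$. The curl of $\lambda\mathbf A'+\eta\nabla\times\mathbf b'-\mathbf u'\times\mathbf b'$ is flat at the origin. The radial homotopy formula of the Poincaré lemma gives a function $a'$ for which the residual $\mathbf R'$ is flat there.

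*Step 3: transport equations with flat data.* For every smooth $f$ flat at the origin, the equation

$$(\mathbf b'\cdot\nabla)h=f \tag{12}$$

has a smooth flat solution near the origin. This is classical for hyperbolic zeros [11, 12], and we recall the argument.

Choose coordinates $(x_-,x_+)$ in which the local stable and unstable manifolds are $x_+=0$ and $x_-=0$. Cut off $f$, and the nonlinear part of $\mathbf b'$, outside a small ball. In suitable Euclidean norms, the flow $\phi_\tau$ of the resulting field satisfies, for $\tau\ge0$ and some $c>0$,

$$|x_-\circ\phi_\tau|\le e^{-c\tau}|x_-|,\qquad|x_+\circ\phi_{-\tau}|\le e^{-c\tau}|x_+|.$$

Each derivative of $\phi_{\pm\tau}$ grows at most exponentially in $\tau$.

Use a partition of unity homogeneous of degree zero to write $f=f_-+f_+$, where $f_\pm$ vanishes in a cone around $x_\pm=0$. Since $f$ is flat, $f_\pm$ is smooth, and each of its derivatives is $O(|x_\pm|^N)$ for every $N$. The integrals

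$$h=-\int_0^\infty f_-\circ\phi_\tau\,d\tau+\int_0^\infty f_+\circ\phi_{-\tau}\,d\tau$$

therefore converge with all derivatives. They define a flat solution of (12).

*Step 4: removal of the flat residual.* By (12), we can add a flat function to $a'$ so that $\mathbf b'\cdot\mathbf R'=0$ near the origin. The residual remains flat. Since $|\mathbf b'|\ge c|x|$, the field

$$\mathbf v_\perp=\mathbf b'\times\mathbf R'/|\mathbf b'|^2$$

is smooth and flat, and $\mathbf v_\perp\times\mathbf b'=\mathbf R'$. Use (12) again to solve $(\mathbf b'\cdot\nabla)\sigma=-\nabla\cdot\mathbf v_\perp$. Adding the solenoidal field $\mathbf v_\perp+\sigma\mathbf b'$ to $\mathbf u'$ makes the residual zero near the origin.

It remains to join the local flow and scalar to the original ones inside $V$. For the scalar we cut off the difference. For the flow we cut off a vector potential of the difference. ∎

## 5. Global modes

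*Proof of the Theorem.* We may assume that $U$ has compact closure in $\Omega$. The nulls of $\mathbf B$ in $K$ are isolated, so there are finitely many. Apply Lemma 4 in disjoint balls in $U$, each containing one of them and no other null. The support of the new residual is a compact subset of $U$ on which the new field does not vanish.

Cover this support by boxes $Q_1,\dots,Q_n\subset U$. By a partition of unity, write the residual as $R^{(1)}+\dots+R^{(n)}$, with $R^{(l)}$ compactly supported in $Q_l$.

Apply Lemma 3 in $Q_1$ with $F=-\eta^{-1}\int R^{(1)}dt$, obtaining a map $\Psi$. The form

$$R^{(1)}+\eta\bigl(J[\Psi^*g]-J[g]\bigr)$$

satisfies the hypothesis of Lemma 1. Add the scalar and the flow supplied by that lemma to the configuration, and then transport the configuration by $\Psi$. By (5), the new residual $\mathbf R'$ satisfies

$$\Psi^*\mathbf R'=R^{(2)}+\dots+R^{(n)}.$$

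Thus $\mathbf R'$ is a sum of $n-1$ forms compactly supported in the sets $\Psi(Q_l)\subset U$. With the transported coordinates, these sets are boxes for the transported field. After $n$ such steps the residual is zero. This proves assertions 1 and 2, with $\Phi$ the composition of all the maps used.

There are finitely many maps. Each can be chosen arbitrarily close to the identity in $C^{1,\alpha}$ after the preceding maps and the current coordinates have been fixed. Composition with a fixed smooth map, on either side, is continuous in this norm. Hence $\|\Phi-\mathrm{id}\|_{C^{1,\alpha}}$ can be made arbitrarily small. The identity

$$\mathbf b-\mathbf B=\bigl((D\Phi-I)\mathbf B\bigr)\circ\Phi^{-1}+\bigl(\mathbf B\circ\Phi^{-1}-\mathbf B\bigr)$$

then gives assertion 3. ∎

We next show that the exponent $1/2$ is optimal. Let $X^s$ be the space of mean-free solenoidal fields of class $H^s$ on $\mathbb T^3$. Let $\mathcal M$ be the set of mean-free modes of all smooth steady incompressible flows, for the given $\eta$ and $\lambda$.

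**Corollary.** *The set $\mathcal M$ is dense in $X^s$ for $s<1/2$, and nowhere dense in $X^s$ for $s\ge1/2$. In the Theorem, the range $\alpha<1/2$ cannot be extended to any $\alpha>1/2$.*

*Proof.* The mean-free solenoidal fields $\mathbf i_k\cos x_j$ and $\mathbf i_k\sin x_j$, $j\ne k$, span $\mathbb R^3$ at each point. By Sard's theorem, adding almost any linear combination of them to a smooth field makes all its nulls non-degenerate. Smooth fields with non-degenerate nulls are therefore dense in $X^s$. For $s<\alpha<1/2$, the space $C^\alpha$ embeds continuously in $H^s$. So the Theorem gives density.

Conversely, the residual of a mode is curl-free, so it is the sum of a constant vector and a gradient. It is thus orthogonal to the mean-free solenoidal field $\mathbf b$. This gives the familiar helicity balance (cf. [13]):

$$\mathcal H(\mathbf b)\equiv\lambda\int\mathbf A\cdot\mathbf b\,dx+\eta\int\mathbf b\cdot\nabla\times\mathbf b\,dx=0. \tag{13}$$

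By Parseval's identity, the quadratic form $\mathcal H$ is continuous on $X^s$ for $s\ge1/2$. It is not identically zero: if $\nabla\times\mathbf b=k\mathbf b$, then

$$\mathcal H(\mathbf b)=(\lambda/k+\eta k)\|\mathbf b\|^2_{L^2},$$

which is positive for large $k$. Its zero set is therefore closed and has empty interior, and it contains $\mathcal M$.

For $\alpha>1/2$, the space $C^\alpha$ embeds continuously in $H^{1/2}$. Hence a field with $\mathcal H\ne0$ cannot be approximated by modes in $C^\alpha$. ∎

The hypothesis on nulls cannot be dropped either, as Cowling's neutral point argument [1] shows. Suppose $\mathbf b$ vanishes on a smooth contractible closed curve $\Gamma$. At each point of $\Gamma$, the matrix $D\mathbf b$ induces a linear map on the quotient of $\mathbb R^3$ by the tangent line. Suppose this map always has non-real eigenvalues, as it does on the magnetic axis of an axisymmetric poloidal field. This property is preserved by diffeomorphisms.

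The induced map is then not symmetric, so the component of $\nabla\times\mathbf b$ tangent to $\Gamma$ has no zeros. For a neutral mode, however, the circulation of $\eta\nabla\times\mathbf b-\mathbf u\times\mathbf b$ around $\Gamma$ must vanish, while $\mathbf u\times\mathbf b=0$ on $\Gamma$. Hence no deformation of such a field is a neutral mode.

## 6. Concluding remarks

We have shown that, among smooth mean-free periodic fields with non-degenerate nulls, every class of fields equivalent under volume-preserving diffeomorphisms contains modes of every real growth rate. The knots and links formed by closed lines, the invariant surfaces, the chaotic regions, the connections between nulls and the magnetic helicity can thus all be prescribed together. The obstructions to reconstruction noted in [2] depend on how the field is placed in space, and they disappear after an arbitrarily small displacement.

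A neutral mode and its flow form a smooth steady state of the full magnetohydrodynamic system, if the body force is defined by the momentum equation. All these field topologies therefore also occur in forced steady states.

The construction gives no useful bound on the flow, which in general has small spatial scales and a large amplitude. It does not show that the mode is the dominant one, and it does not cover complex growth rates. We have not settled approximation in the Hölder norm with exponent exactly $1/2$. It also remains to be determined whether (13) is the only constraint that survives taking the closure of $\mathcal M$ in $H^{1/2}$.
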